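\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.1cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ma}{\F_q^{k\times m}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\supp}{\mathrm{supp}}

\title{\textbf{Bounds on the Rank-Metric Covering Radius\\ that are Tight for Every Linear Code}}
\author{Claude}
\date{Autonomous unpublished manuscript}

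\begin{document}
\maketitle

\begin{abstract}
We bound the covering radius of a linear matrix code by puncturing rows and columns simultaneously. The bound is never weaker than the dual distance and initial set bounds of Byrne and Ravagnani. We prove that it is tight for every linear code over every finite field, up to an absolute constant factor and an additive term that is logarithmic in the size of the matrices. Over sufficiently large fields the additive term disappears and the factor is $2$, which is optimal. We apply these results to obtain a sharper initial set bound and a randomized polynomial-time approximation of the covering radius.
\end{abstract}

\section*{Introduction}

A rank-metric code is a set of $k\times m$ matrices over $\F_q$, where the distance between two matrices is the rank of their difference. We take $k\le m$. The packing problem for these codes was solved by Delsarte and Gabidulin \cite{D78,G85}. Much less is known about the \emph{covering radius} $\rho(\mC)$, the largest distance from a matrix to the code $\mC$.

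Gadouleau and Yan \cite{GY} studied the size of covering codes. Byrne and Ravagnani \cite{BR} proved three general upper bounds on $\rho(\mC)$: the \emph{dual distance}, \emph{external distance} and \emph{initial set} bounds. Bounds in terms of the redundancy appear in \cite{BR20} and, in the language of affine spaces of matrices, in \cite{dSP}. Geometric approaches were developed in \cite{BBB,GRSZ,MNV}, and the last of these papers improves the dual distance bound for certain degenerate $\F_{q^m}$-linear codes. The general bounds are attained by particular codes, but can be far from the truth for others. For instance, there are codes of covering radius $1$ for which all three bounds of \cite{BR} give the trivial value $k$.

In this paper we give a bound that has the right order of magnitude for all linear codes, apart from a logarithmic term. The \emph{puncturing index} $\tau(\mC)$ is the least number of rows and columns that one must delete, after a change of bases, to turn $\mC$ into a full matrix space. It is elementary that $\tau(\mC)$ is an upper bound on $\rho(\mC)$, and that it is at most the dual distance and initial set bounds. Our main result is the converse: for every $q$ and every linear code $\mC\subseteq\ma$,
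\[
\rho(\mC)\ \le\ \tau(\mC)\ \le\ 55\,\rho(\mC)+100\log_2 m .
\]
If $q>3m^3$, then $\tau(\mC)\le4\rho(\mC)$. If $q$ is large enough in terms of $m$, then $\tau(\mC)\le2\rho(\mC)$, and the factor $2$ cannot be lowered. The constants $55$ and $100$ are not optimized. We do not know whether the factor $2$ is also correct for small fields, nor whether the logarithmic term is needed there. We do show that, for fixed $q$, such a term is needed in any efficiently computable bound of this kind, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Non-linear codes are not treated.

We compare both $\rho$ and $\tau$ with a third parameter, the \emph{generic index}. Its counterpart over $\mathbb{C}$ is the generic rank, which is computed by Terracini's lemma and determines the maximum rank within a factor $2$. See Blekherman and Teitler \cite{BT} and, for matrix completion, Bernstein, Blekherman and Sinn \cite{BBS}. Those arguments do not apply over a fixed finite field, where a proper subvariety may contain every rational point. Our proof differentiates a generic dual codeword. First derivatives are used in this way in the theory of spaces of bounded rank, going back to Flanders \cite{Fl}; see also \cite{CM}. Splitting higher derivatives between the two factors of a low-rank matrix is an idea of Efremenko, Garg, Oliveira and Wigderson \cite{EGOW}.

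In Section \ref{sec:punct} we define the puncturing index and compare it with the bounds of \cite{BR}. In Section \ref{sec:gen} we introduce the generic index and bound the covering radius in terms of it. Section \ref{sec:tight} contains the proof of tightness over every finite field, and Section \ref{sec:large} determines the optimal factor for large fields. In Section \ref{sec:init} we replace the covering number in the initial set bound by the degeneracy. In Section \ref{sec:approx} we apply our results to the computation of the covering radius.

\section{Preliminaries}

We fix a prime power $q$ and positive integers $k\le m$, and set $n:=k+m$ and $[a]:=\{1,\dots,a\}$. Throughout, $\mC\subsetneq\ma$ is an $\F_q$-linear code, $\mD:=\mC^\perp$ is its dual with respect to $\mathrm{Tr}(MN^\top)$, and $t:=\dim(\mD)$. Thus $1\le t\le m^2$. We write $d(\cdot)$ for the minimum rank distance.

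\begin{definition}
The \textbf{covering radius} of $\mC$ is $\rho(\mC):=\max_{X\in\ma}\min_{M\in\mC}\rk(X-M)$. The \textbf{external distance} $\sigma^*(\mC)$ is the number of distinct ranks of non-zero matrices of $\mD$. The \textbf{initial set} $\mathrm{in}(\mC)$ consists of the positions of the first non-zero entries, in lexicographic order, of the non-zero matrices of $\mC$. We put $E(\mC):=([k]\times[m])\setminus\mathrm{in}(\mC)$.
\end{definition}

A \textbf{line} is a row or a column, and $\lambda(E)$ is the least number of lines covering a set $E$ of positions. The three bounds of \cite{BR} are
\begin{equation}\label{eq:BR}
\rho(\mC)\le k-d(\mD)+1,\qquad \rho(\mC)\le\sigma^*(\mC),\qquad \rho(\mC)\le d(\mC)-1+\lambda(E'),
\end{equation}
where in the last one $\mC\neq\{0\}$ and $E'$ is the part of $E(\mC)$ in the first $k-d(\mC)+1$ rows.

\begin{notation}
Let $L\supseteq\F_q$ be a field and $\mD_L$ the $L$-span of $\mD$. For $Y\in L^{k\times m}$ and $z=(v,u)\in L^k\times L^m=L^n$ we set
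\[
Y\cdot z:=(Yu,\,Y^\top v)\in L^n .
\]
For a subspace $\mB\subseteq L^{k\times m}$ we let
\[
\mB[z_1,\dots,z_j]:=\{Y\in\mB : Y\cdot z_1=\dots=Y\cdot z_j=0\},\qquad
\supp(\mB):=\langle Y\cdot z : Y\in\mB,\ z\in L^n\rangle .
\]
A subspace of $L^n$ is \textbf{split} if it has the form $S_1\times S_2$ with $S_1\subseteq L^k$ and $S_2\subseteq L^m$. The support of $\mB$ is split, being the product of its total column space and its total row space. For a split subspace $S$ we define
\[
\mK(S):=\{Y\in\mD_L : v^\top Yu=0\text{ for all }(v,u)\in S^\perp\}.
\]
\end{notation}

Vectors are \textbf{generic} over $L$ if their coordinates are independent indeterminates over $L$. Extension of scalars preserves the dimensions of the spaces above, and we perform it without comment. Specializing indeterminates cannot increase the rank of a matrix. Hence $\dim\mB[z_1,\dots,z_j]$ is smallest when the $z_i$ are generic.

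The following two facts will be used repeatedly.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Let $r=\rho(\mC)$. Every linear functional on $\mD$ has the form $Y\mapsto\sum_{i=1}^r v_i^\top Yu_i$ for some $z_i=(v_i,u_i)\in\F_q^n$.
\item $\mD$ has a basis $(Y_e : e\in E(\mC))$ such that the last non-zero entry of $Y_e$ is a $1$ in position $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functionals on $\mD$ correspond to the cosets of $\mC$, and each coset contains a matrix $\sum_{i=1}^r v_iu_i^\top$. For the second part, regard matrices as vectors in lexicographic order. Take the reduced echelon generator matrix of $\mC$ and the associated parity-check matrix, whose rows are indexed by the non-pivot positions.
\end{proof}

\section{Puncturing bound}\label{sec:punct}

In this short section we extend the puncturing of \cite{BR} to rows and columns together. For subspaces $V\subseteq\F_q^k$ and $U\subseteq\F_q^m$, let $\mA(V,U)$ be the span of the matrices $vu^\top$ with $v\in V$ or $u\in U$. Its elements have rank at most $\dim V+\dim U$, and
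\begin{equation}\label{eq:dual}
(\mC+\mA(V,U))^\perp=\{Y\in\mD : Y^\top V=0,\ YU=0\}.
\end{equation}

\begin{definition}
The \textbf{puncturing index} $\tau(\mC)$ is the least value of $\dim V+\dim U$ for which $\mC+\mA(V,U)=\ma$.
\end{definition}

By (\ref{eq:dual}), if $z_1,\dots,z_j\in\F_q^n$ satisfy $\mD[z_1,\dots,z_j]=0$, then $\tau(\mC)\le2j$.

\begin{proposition}[puncturing bound]\label{prop:punct}
For all $V$ and $U$ we have $\rho(\mC)\le\dim V+\dim U+\sigma^*(\mC+\mA(V,U))$. In particular $\rho(\mC)\le\tau(\mC)$. Moreover, $\tau(\mC)$ is at most the first and the third bound in (\ref{eq:BR}).
\end{proposition}

\begin{proof}
Every matrix of $\mC+\mA(V,U)$ lies within distance $\dim V+\dim U$ of $\mC$. Applying the external distance bound to $\mC+\mA(V,U)$ gives the first claim.

If $\dim V=k-d(\mD)+1$, then a matrix with $Y^\top V=0$ has rank less than $d(\mD)$, so the space (\ref{eq:dual}) is zero. It is also zero when $V$ and $U$ are the coordinate subspaces given by a set of lines covering $E(\mC)$, since by Lemma \ref{lem:basic} the last non-zero entry of a non-zero $Y\in\mD$ lies in $E(\mC)$. Hence $\tau(\mC)\le\lambda(E(\mC))\le d(\mC)-1+\lambda(E')$.
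\end{proof}

The first inequality of the proposition thus contains all three bounds in (\ref{eq:BR}). The gain can be as large as possible.

\begin{example}\label{ex:diag}
Let $k=m\ge2$ and let $\mC$ consist of the matrices with zero diagonal. Then $\mD$ is the space of diagonal matrices, and each bound in (\ref{eq:BR}) equals $k$. Taking $V=0$ and $U=\langle(1,\dots,1)\rangle$ shows that $\rho(\mC)=\tau(\mC)=1$.
\end{example}

\section{Generic index}\label{sec:gen}

In this section we puncture along generic vectors, and show that random vectors over $\F_q$ do almost as well.

\begin{definition}
The \textbf{generic index} $g(\mC)$ is the least $j$ such that $\mD[x_1,\dots,x_j]=0$ for generic vectors $x_1,\dots,x_j$ over $\F_q$.
\end{definition}

We have $1\le g(\mC)\le\tau(\mC)$. We begin with a lemma on random specializations; compare \cite[Section 5]{MZ}.

\begin{lemma}\label{lem:SZ}
Let $L\supseteq\F_q$ be a field, and let $A(x)$ be a matrix of linear forms over $L$ in $n$ variables, of rank $h$ over $L(x)$. If $z$ is uniform in $\F_q^n$, then $\mathbb{E}\,\rk A(z)\ge(1-1/q)h$.
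\end{lemma}

\begin{proof}
Assume $h>0$ and let $P$ be a non-zero minor of size $h$, so that $\deg P=h$. After constant row operations, at least $h-\rk A(z)$ rows of the corresponding submatrix vanish at $z$. So $P$ vanishes at $z$ with at least this multiplicity. The multiplicity Schwartz--Zippel lemma \cite{DKSS} states that, for a finite set $Q\subseteq L$, the multiplicities of a non-zero polynomial $P$ at the points of $Q^n$ sum to at most $|Q|^{n-1}\deg P$. Take $Q=\F_q$.
\end{proof}

\begin{theorem}[generic index bound]\label{thm:upper}
We have $\rho(\mC)\le\tau(\mC)\le5(g(\mC)+\log_2t)$. More precisely, if $N=\lfloor\frac52(g(\mC)+\log_2t)\rfloor$ and $z_1,\dots,z_N$ are independent and uniform in $\F_q^n$, then $\mD[z_1,\dots,z_N]=0$ with probability greater than $1/3$. If $q>t$, then $\tau(\mC)\le2g(\mC)$.
\end{theorem}

\begin{proof}
Write $g=g(\mC)$, let $x_1,x_2,\dots$ be generic, and put
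\[
\kappa(i,j):=\mathbb{E}\dim\mD[z_1,\dots,z_i,x_1,\dots,x_j].
\]
Condition on $z_1,\dots,z_i$ and apply Lemma \ref{lem:SZ} over $\F_q(x_1,\dots,x_j)$ to the map $Y\mapsto Y\cdot x$ on this space. This gives
\[
\kappa(i+1,j)\le\tfrac1q\,\kappa(i,j)+\big(1-\tfrac1q\big)\kappa(i,j+1).
\]
Therefore $\kappa(N,0)\le\mathbb{E}\,\kappa(0,B)$, where $B$ is binomial with parameters $N$ and $1-1/q$. Now $\kappa(0,j)$ is at most $t$, and is zero for $j\ge g$. Since $(3/4)^{5/2}<1/2$, we obtain
\[
\kappa(N,0)\le t\Pr[B<g]\le t\,2^{g-1}\,\mathbb{E}\,2^{-B}\le t\,2^{g-1}(3/4)^N<2/3 .
\]
This proves the first two claims. For the last one, the map $Y\mapsto(Y\cdot x_1,\dots,Y\cdot x_g)$ on $\mD$ has a non-zero minor of size $t$. This is a polynomial of degree $t<q$, so it is non-zero at some point over $\F_q$.
\end{proof}

The next example shows that the logarithmic term cannot be dropped.

\begin{example}\label{ex:crit}
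Let $w_1,\dots,w_k\in\F_q^m$ be non-zero, and let $\mC$ consist of the matrices whose $i$-th row is orthogonal to $w_i$ for all $i$. Then $\mD$ is spanned by the matrices $e_iw_i^\top$, and $g(\mC)=1$.

Let $c$ be the least dimension of a subspace $U\subseteq\F_q^m$ that is orthogonal to none of the $w_i$. This is the critical exponent of Crapo and Rota \cite{CR}. By (\ref{eq:dual}) we have $\tau(\mC)\le c$. The matrices whose $i$-th row has inner product $1$ with $w_i$ for all $i$ form a coset of $\mC$, and their row spaces have dimension at least $c$. Hence $\rho(\mC)=c$.

If $k=m=(q^h-1)/(q-1)$ and the $w_i$ represent all the projective points of an $h$-dimensional subspace, then $\rho(\mC)=h>\log_qm$.
\end{example}

\section{Tightness over every finite field}\label{sec:tight}

The aim of this section is to bound $g(\mC)$ from above in terms of $r:=\rho(\mC)\ge1$. There are two steps. We first show by counting that $r$ generic vectors cut every space $\mK(S)$ down to dimension at most $r\dim S$. We then use the derivatives of a generic dual codeword to construct an $S$ for which this is impossible, unless $g(\mC)$ is small.

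\begin{lemma}\label{lem:count}
Let $L$ be a rational function field over $\F_q$ in finitely many variables, and let $S\subseteq L^n$ be split. There are $z_1,\dots,z_r\in\F_q^n$ with $\dim\mK(S)[z_1,\dots,z_r]\le r\dim S$.
\end{lemma}

\begin{proof}
Let $s=\dim S$, and suppose first that $L=\F_q$. Choose a complement $W$ of $S^\perp$ in $\F_q^n$, so that $|W|=q^s$. Any functional $\psi$ on $\mK(S)$ extends to $\mD$, and so is given by vectors $z_i=(v_i,u_i)$ as in Lemma \ref{lem:basic}. Write $z_i=\bar z_i+(v_i',u_i')$ with $\bar z_i\in W$ and $(v_i',u_i')\in S^\perp$. For $Y\in\mK(S)[\bar z_1,\dots,\bar z_r]$ we have
\[
\psi(Y)=\sum_i v_i'^{\top}Yu_i'=0 .
\]
So every functional on $\mK(S)$ vanishes on one of the $q^{rs}$ spaces $\mK(S)[\bar z_1,\dots,\bar z_r]$. If all of them had dimension greater than $rs$, this could hold for at most a fraction $1/q$ of the functionals. This proves the case $L=\F_q$.

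Now let $L=L_0(y)$ for a single variable $y$, and assume the lemma for $L_0$. Since $\mathcal{O}=L_0[y]_{(y)}$ is a discrete valuation ring, each factor of $S^\perp$ has a basis with entries in $\mathcal{O}$ that stays independent at $y=0$. The reductions span $S_0^\perp$ for a split subspace $S_0\subseteq L_0^n$ of dimension $s$. Choose $z_1,\dots,z_r$ for $S_0$. The space $\mK(S)[z_1,\dots,z_r]$ is defined by a linear system over $\mathcal{O}$ whose reduction defines $\mK(S_0)[z_1,\dots,z_r]$. Its dimension is therefore at most $rs$.
\end{proof}

\begin{notation}\label{not:der}
Put $R:=g(\mC)-1$. Let $y_1,\dots,y_R$ be generic over $\F_q$, and let $L:=\F_q(y_1,\dots,y_R)$. Denote by $\partial_{l,p}$ the partial derivative with respect to the $p$-th coordinate of $y_l$. It acts entrywise on matrices and preserves $\mD_L$. A \textbf{multi-index} is a map $\alpha:I_\alpha\to[n]$ with $I_\alpha\subseteq[R]$. We set $|\alpha|:=|I_\alpha|$ and $\partial^\alpha:=\prod_{l\in I_\alpha}\partial_{l,\alpha(l)}$. Thus each vector $y_l$ is differentiated at most once.
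\end{notation}

\begin{lemma}\label{lem:leibniz}
Let $Y\in\mD_L$, and let $S\subseteq L^n$ be a split subspace containing the supports of all $\partial^\alpha Y$ with $|\alpha|\le a$. Then $\partial^\alpha Y\in\mK(S)$ whenever $|\alpha|\le2a+1$.
\end{lemma}

\begin{proof}
Choose $G\in L^{m\times k}$ with $Y=YGY$. By the Leibniz rule, $\partial^\alpha Y$ is a sum of terms $(\partial^\beta Y)(\partial^\gamma G)(\partial^\delta Y)$ with $|\beta|+|\gamma|+|\delta|=|\alpha|$. In each term $|\beta|\le a$ or $|\delta|\le a$. For $(v,u)\in S^\perp$ we have $v^\top\partial^\beta Y=0$ in the first case and $(\partial^\delta Y)u=0$ in the second.
\end{proof}

By the definition of $R$, we can fix a non-zero $Y\in\mD_L[y_1,\dots,y_R]$. Let $x_1,\dots,x_r$ be generic over $L$, and extend the derivations by treating their coordinates as constants. For $I\subseteq[R]$, $a\ge0$ and $0\le j\le r$, define over $L(x_1,\dots,x_r)$
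\begin{gather*}
\mJ_I^a:=\langle\partial^\alpha Y : I_\alpha\subseteq I,\ |\alpha|\le a\rangle,\\
t_I^a(j):=\dim\mJ_I^a[x_1,\dots,x_j],\qquad s_I^a(j):=\dim\supp\big(\mJ_I^a[x_1,\dots,x_j]\big).
\end{gather*}
Both numbers are non-decreasing in $I$ and in $a$, and $t_I^a(j)\le t$.

\begin{lemma}\label{lem:three}
The following hold.
\begin{enumerate}
\item $t_I^a(j+1)\ge t_I^a(j)-s_I^a(j)$ for $j<r$.
\item $t_{I\cup\{l\}}^{a+1}(j)\ge t_I^{a+1}(j)+s_I^a(j)$ for $l\in[R]\setminus I$.
\item $t_{[R]}^{2a+1}(r)\le r\,s_{[R]}^a(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $Z\mapsto Z\cdot x_{j+1}$ sends $\mJ_I^a[x_1,\dots,x_j]$ into its support, which gives the first part.

For the second part, consider the map $\mu:Z\mapsto Z\cdot y_l$ on $\mJ_{I\cup\{l\}}^{a+1}[x_1,\dots,x_j]$. Differentiating $Y\cdot y_l=0$ shows that $(\partial^\alpha Y)\cdot y_l=0$ whenever $l\notin I_\alpha$. So the kernel of $\mu$ contains $\mJ_I^{a+1}[x_1,\dots,x_j]$. Now take $Z\in\mJ_I^a[x_1,\dots,x_j]$ and $p\in[n]$. By the product rule, $\partial_{l,p}Z$ lies in the domain of $\mu$. Differentiating $Z\cdot y_l=0$ gives
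\begin{equation}\label{eq:flanders}
(\partial_{l,p}Z)\cdot y_l=-Z\cdot e_p .
\end{equation}
Hence the image of $\mu$ contains the support of $\mJ_I^a[x_1,\dots,x_j]$.

Finally, $S=\supp(\mJ_{[R]}^a)$ is defined over $L$, and $\mJ_{[R]}^{2a+1}\subseteq\mK(S)$ by Lemma \ref{lem:leibniz}. Since the $x_i$ are generic over $L$, Lemma \ref{lem:count} gives $\dim\mK(S)[x_1,\dots,x_r]\le r\dim S$.
\end{proof}

We now average over the order of differentiation. Put
\[
T_I(j):=\sum_{a\ge0}2^{-a-1}t_I^a(j)\le t,\qquad \Sigma_I(j):=\sum_{a\ge0}2^{-a-1}s_I^a(j).
\]
The first two parts of Lemma \ref{lem:three} yield
\begin{equation}\label{eq:steps}
T_I(j+1)\ge T_I(j)-\Sigma_I(j),\qquad T_{I\cup\{l\}}(j)\ge T_I(j)+\tfrac12\Sigma_I(j).
\end{equation}
The same quantity $\Sigma_I(j)$ controls the loss caused by one more $x_j$ and the gain from one more $y_l$. The next lemma uses this to recover the loss.

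\begin{lemma}\label{lem:recover}
For all $I\subseteq[R]$ and $0\le j\le r$ we have $T_I(j)\le T_{[R]}(r)+t\,2^{r-j}(4/5)^{R-|I|}$.
\end{lemma}

\begin{proof}
We use downward induction on $|I|+j$. If $j=r$, then $T_I(j)\le T_{[R]}(r)$. If $I=[R]$, then the claim follows from $T_I(j)\le t$. Otherwise choose $l\notin I$. Eliminating $\Sigma_I(j)$ from (\ref{eq:steps}) gives
\[
T_I(j)\le\tfrac23\,T_{I\cup\{l\}}(j)+\tfrac13\,T_I(j+1).
\]
The claim follows by induction, since $\frac23\cdot\frac54+\frac13\cdot\frac12=1$.
\end{proof}

We are ready for the main result of the paper.

\begin{theorem}[tightness of the puncturing bound]\label{thm:main}
For every $q$ and every linear code $\mC\subsetneq\ma$ we have
\[
g(\mC)\le11\rho(\mC)+13\log_2m+5
\qquad\text{and}\qquad
\rho(\mC)\le\tau(\mC)\le55\rho(\mC)+100\log_2m .
\]
\end{theorem}

\begin{proof}
Choose vectors $b_i=(\partial^{\alpha_i}Y)\cdot e_{p_i}$, for $1\le i\le h$, such that for every $a$ those with $|\alpha_i|\le a$ form a basis of $\supp(\mJ_{[R]}^a)$. Then $h\le n$. Put
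\[
a_i:=|\alpha_i|,\qquad \Omega:=\sum_i4^{-a_i},\qquad \bar a:=\frac1\Omega\sum_ia_i4^{-a_i}.
\]
As $Y$ has a non-zero row and a non-zero column, at least two of the $a_i$ are zero, and so $\Omega\ge2$. Jensen's inequality gives $4^{\bar a}\le h/\Omega\le m$.

Grouping the orders $2a$ and $2a+1$ and using the third part of Lemma \ref{lem:three}, we get
\begin{equation}\label{eq:top}
T_{[R]}(r)\le\sum_{a\ge0}\tfrac34\,4^{-a}\,t_{[R]}^{2a+1}(r)\le r\sum_{a\ge0}\tfrac34\,4^{-a}\,s_{[R]}^a(0)=r\Omega .
\end{equation}

Let $N:=\lceil\log_{5/4}(2^rt)\rceil$. Given $I\subseteq[R]$ with $|I|\le R-N$, enlarge it to a set $I'$ of size $R-N$. Lemma \ref{lem:recover} and repeated use of (\ref{eq:steps}) give
\[
T_{[R]}(r)+1\ge T_{I'}(0)\ge\tfrac12(R-N-|I|)\,\Sigma_I(0).
\]
The vector $b_i$ lies in $\supp(\mJ_I^a)$ whenever $I_{\alpha_i}\subseteq I$ and $a\ge a_i$, and the $b_i$ are independent. Together with (\ref{eq:top}), this shows that
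\begin{equation}\label{eq:allI}
r\Omega+1\ge\tfrac12(R-N-|I|)\sum_{i\,:\,I_{\alpha_i}\subseteq I}2^{-a_i}.
\end{equation}
This inequality is trivial for $|I|>R-N$, so it holds for all $I\subseteq[R]$.

Now choose $I$ uniformly at random. The event $I_{\alpha_i}\subseteq I$ has probability $2^{-a_i}$, and conditionally on it $|I|$ has mean $(R+a_i)/2$. Taking expectations in (\ref{eq:allI}) yields
\[
r\Omega+1\ge\frac12\sum_i4^{-a_i}\Big(R-N-\frac{R+a_i}{2}\Big)=\frac\Omega4\,(R-2N-\bar a).
\]
Hence $R\le4r+2+2N+\frac12\log_2m$. Since $\log_{5/4}2<3.11$ and $t\le m^2$, we have $N\le1+3.11(r+2\log_2m)$. The bound on $g(\mC)=R+1$ follows.

By Theorem \ref{thm:upper}, we now have
\begin{equation}\label{eq:final}
\tau(\mC)\le5(g(\mC)+\log_2t)\le55r+75\log_2m+25 .
\end{equation}
This gives the last claim for $m\ge2$. For $m=1$ we have $\tau(\mC)=r=1$.
\end{proof}

\section{Large fields}\label{sec:large}

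In this section we remove the additive term for large $q$ and find the best possible factor. Only first derivatives are needed, but the subspace $S$ now varies with the coset.

We use two standard facts. First, a projective variety of dimension $e$ and degree $\delta$ has at most $\delta(q^e+\dots+q+1)\le2\delta q^e$ points over $\F_q$ \cite[Proposition 12.1]{GL}. Second, if a rational map from affine space to projective space is given by polynomials of degree at most $b$, and the closure of its image has dimension $e$, then this closure has degree at most $b^e$. This follows from B\'ezout's inequality, applied to the preimages of $e$ general hyperplanes.

\begin{theorem}\label{thm:large}
If $q>3m^3$, then $g(\mC)\le\rho(\mC)+1+\rho(\mC)\log_q(2m^3)$. If $q>2(2m^3)^{2km}$, then $g(\mC)\le\rho(\mC)$.
\end{theorem}

\begin{proof}
Assume $q>3m^3$ and follow Notation \ref{not:der}. We may suppose that $R\ge r=\rho(\mC)$. Let $\mB=\mD_L[y_1,\dots,y_R]\ne0$, let $S=S_1\times S_2$ be its support, and put $s=\dim S\le2m$.

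By Lemma \ref{lem:leibniz} with $a=0$, the space $\mK(S)$ contains $Z$ and $\partial_{l,p}Z$ for every $Z\in\mB$. We have $(\partial_{l,p}Z)\cdot y_{l'}=0$ for $l'\ne l$, while (\ref{eq:flanders}) holds for $l'=l$. So the map $Z\mapsto(Z\cdot y_1,\dots,Z\cdot y_R)$ on $\mK(S)$ has non-zero kernel, and its image contains $S^R$. Therefore
\begin{equation}\label{eq:big}
\dim\mK(S)\ge Rs+1 .
\end{equation}

We next specialize $S$. The linear system defining $\mB$ has some rank $h\le t$. Let $P_0$ be a non-zero minor of size $h$. Cramer's rule gives a basis of $\mB$ with polynomial entries of degree at most $h$, which specializes to a basis of the solution space wherever $P_0\neq0$. Among the columns and rows of these matrices choose bases of $S_1$ and $S_2$, and let $P_1$ and $P_2$ be non-zero maximal minors of the two bases. The product $P=P_0P_1P_2$ has degree at most $(s+1)h\le3m^3<q$. So $P$ is non-zero at some point $(z_1^*,\dots,z_R^*)$ over $\F_q$.

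Let $O$ be the non-empty open set of $z=(z_1,\dots,z_r)\in\overline{\F}_q^{\,rn}$ with $P(z,z_{r+1}^*,\dots,z_R^*)\ne0$. For $z\in O$ put
\[
\mB(z):=\mD[z_1,\dots,z_r,z_{r+1}^*,\dots,z_R^*],\qquad \phi(z):=\supp(\mB(z)).
\]
Then $\dim\mB(z)=t-h$, and $\phi$ is a morphism over $\F_q$ from $O$ to a product of two Grassmannians. In the Pl\"ucker and Segre embeddings it is given by polynomials of degree at most $sh\le2m^3$. Let $\mZ$ be the closure of its image. Condition (\ref{eq:big}) is closed and holds at the generic point, so it holds at every point of $\mZ$.

Suppose that $z,z'\in O$ and that $z_i'\in\phi(z)^\perp$ for all $i$. Then $\mB(z)\subseteq\mB(z')$, and equality holds by dimension. So the fibre of $\phi$ through $z$ contains a non-empty open subset of a linear space of codimension $rs$. It follows that $\dim\mZ\le rs$, and hence
\[
|\mZ(\F_q)|\le2(2m^3q)^{rs}.
\]

Finally, take any functional on $\mD$ and represent it by $z\in\F_q^{rn}$ as in Lemma \ref{lem:basic}. We claim that there is $S'\in\mZ(\F_q)$ orthogonal to all the $z_i$. If $z\in O$, take $S'=\phi(z)$. Otherwise restrict $\phi$ to the line through $z$ and $(z_1^*,\dots,z_r^*)$. Since $\mZ$ is projective, the restriction extends to a morphism over $\F_q$ on the whole line. Its value at $z$ will do, because orthogonality is a closed condition.

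The functional vanishes on $\mK(S')$. By (\ref{eq:big}), each $S'$ accounts for at most a fraction $q^{-Rs-1}$ of all functionals. Thus $|\mZ(\F_q)|\ge q^{Rs+1}$, and so
\[
q^{(R-r)s+1}\le2(2m^3)^{rs}.
\]
This gives $R-r\le r\log_q(2m^3)$, which is the first claim. It also gives $q\le2(2m^3)^{2km}$, so for larger $q$ the assumption $R\ge r$ is impossible.
\end{proof}

Combining this with the last part of Theorem \ref{thm:upper}, we obtain the following.

\begin{corollary}\label{cor:large}
If $q>3m^3$, then $\tau(\mC)\le4\rho(\mC)$. If $q>2(2m^3)^{2km}$, then
\[
g(\mC)\le\rho(\mC)\le\tau(\mC)\le2g(\mC)\le2\rho(\mC).
\]
\end{corollary}

The factor $2$ cannot be improved over any field.

\begin{example}
Let $k=m\ge3$ be odd and let $\mC$ be the code of symmetric matrices. Then $\mD$ consists of the alternating matrices. Their ranks are even, so $\rho(\mC)\le(k-1)/2$ by the external distance bound. Equality holds, because $X-X^\top$ is constant on each coset of $\mC$ and can have rank $k-1$.

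If $\dim V+\dim U\le k-2$, choose independent vectors $w,w'$ orthogonal to $V+U$. Then $ww'^\top-w'w^\top$ is a non-zero element of the space (\ref{eq:dual}). As $d(\mD)=2$, Proposition \ref{prop:punct} gives $\tau(\mC)=k-1=2\rho(\mC)$.
\end{example}

\section{Initial set bound}\label{sec:init}

In this section we ask how large the covering radius can be when only the initial set is known. The relevant parameter is the degeneracy, which was used in \cite[Corollary 4.5]{BBS} to bound typical ranks in real matrix completion.

\begin{definition}
The \textbf{degeneracy} $\Delta(E)$ of a non-empty set $E\subseteq[k]\times[m]$ is the largest $c$ for which some non-empty subset of $E$ meets every line in either no position or at least $c$ positions.
\end{definition}

Such a subset meets at least $c$ rows in at least $c$ positions each, so $\Delta(E)\le\lambda(E)$. In Example \ref{ex:diag} we have $\Delta(E(\mC))=1$ and $\lambda(E(\mC))=k$.

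\begin{theorem}[degeneracy bound]\label{thm:init}
Let $E=E(\mC)$ and $\Delta=\Delta(E)$. Then $g(\mC)\le\Delta$. Consequently $\rho(\mC)\le5(\Delta+\log_2|E|)$, and $\rho(\mC)\le2\Delta$ if $q>|E|$. Conversely, for every $q$ there is a linear code with the same initial set as $\mC$ and covering radius at least $\Delta/2$.
\end{theorem}

\begin{proof}
Let $x_l=(v_l,u_l)$, for $1\le l\le\Delta$, be generic. Suppose that $Z\ne0$ vanishes outside $E$. Some line of $Z$ has exactly $c$ non-zero entries with $1\le c\le\Delta$. This line cannot be orthogonal to $c$ generic vectors, since all minors of a generic matrix are non-zero. Hence $Z\cdot x_l\neq0$ for some $l$.

Let $\varepsilon$ be a new indeterminate, and put
\[
A=\mathrm{diag}(\varepsilon^{-m},\varepsilon^{-2m},\dots,\varepsilon^{-km}),\qquad
B=\mathrm{diag}(\varepsilon^{-1},\varepsilon^{-2},\dots,\varepsilon^{-m}).
\]
For $e=(i,j)\in E$ and $Y_e$ as in Lemma \ref{lem:basic}, the matrix $Y_e'=\varepsilon^{im+j}AY_eB$ is polynomial in $\varepsilon$. At $\varepsilon=0$ it becomes the matrix unit in position $e$. By the first paragraph, the system
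\[
\Big(\sum_{e\in E}c_eY_e'\Big)\cdot x_l=0\qquad(1\le l\le\Delta)
\]
has only the trivial solution at $\varepsilon=0$, and therefore also for indeterminate $\varepsilon$. This says that $\mD[z_1,\dots,z_\Delta]=0$ for $z_l=(Av_l,Bu_l)$. So $g(\mC)\le\Delta$, and Theorem \ref{thm:upper} applies with $t=|E|$.

For the converse, let $\mC_0$ be the code of all matrices vanishing on $E$, so that $E(\mC_0)=E$. Let $E_0\subseteq E$ be a subset attaining the degeneracy, and suppose that it meets $a$ rows and $b$ columns. Then $|E_0|\ge\Delta(a+b)/2$. Each of the $q^{|E_0|}$ fillings of $E_0$ extends to an $a\times b$ matrix of rank at most $\rho(\mC_0)$, and there are at most $q^{\rho(\mC_0)(a+b)}$ such matrices. Hence $\rho(\mC_0)\ge\Delta/2$.
\end{proof}

\begin{example}
Let $k=m$ be even and let $\mC$ consist of the strictly upper triangular matrices. Then $E(\mC)$ is the lower triangle, whose degeneracy is $k/2$. Every matrix in the coset of the identity is invertible, so $\rho(\mC)=k=2\Delta(E(\mC))$.
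\end{example}

\section{Approximating the covering radius}\label{sec:approx}

We finish by showing that the accuracy of Theorem \ref{thm:main} can be achieved efficiently, and that its additive term has the smallest order for which this is possible.

\begin{corollary}
There is a randomized algorithm, running in time polynomial in $m$ and $\log q$, that takes a basis of $\mC$ and returns an upper bound on $\rho(\mC)$. With probability at least $2/3$, this bound is at most $55\rho(\mC)+100\log_2m$.
\end{corollary}

\begin{proof}
Draw $z_1,z_2,\dots$ uniformly from $\F_q^n$, and stop at the first $j$ for which $\mD[z_1,\dots,z_j]=0$ or $j=k$. The number $\min\{k,2j\}$ is at least $\tau(\mC)$. By Theorem \ref{thm:upper} and (\ref{eq:final}), it satisfies the stated bound with probability greater than $1/3$. Return the minimum over three independent runs.
\end{proof}

\begin{proposition}
Fix $q$, a constant $c\ge1$ and a function $f(m)=o(\log m)$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm returns, for every linear code and with probability at least $2/3$, a number between $\rho(\mC)$ and $c\rho(\mC)+f(m)$.
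\end{proposition}

\begin{proof}
Take a graph with $\nu$ vertices, $k\ge1$ edges and chromatic number $\chi$, and let $m=\nu^2$. Apply Example \ref{ex:crit} to the vectors $e_i-e_j\in\F_q^m$, one for each edge $ij$. The span of $h$ vectors is orthogonal to none of these exactly when their coordinates define a proper colouring by $\F_q^h$. Hence $\rho(\mC)=\lceil\log_q\chi\rceil$.

If $\hat\rho$ lies in the stated range, then $\min\{\nu,q^{\hat\rho}\}$ is at least $\chi$, and exceeds it by a factor of at most
\[
\min\{\nu/\chi,\ \chi^{c-1}\nu^{o(1)}\}\le\nu^{1-1/c+o(1)}.
\]
By a theorem of Zuckerman \cite{Z}, for every $\varepsilon>0$ it is NP-hard to approximate the chromatic number within a factor $\nu^{1-\varepsilon}$.
\end{proof}

\end{document}
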